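\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Dimension comparison for holomorphic functions]{Dimension comparison
for holomorphic functions on K\"ahler Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the holomorphic functions of polynomial growth on a gradient
K\"ahler Ricci shrinker with those on $\C^n$, under no curvature assumption.
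The Euclidean dimension bound holds, with rigidity, after integration in the
growth order $d$, and also for each integer $d\ge C_0n^6$. It can fail when $d$
is not an integer. We also remove the volume hypotheses from the finiteness
theorem of Munteanu and Wang and obtain the optimal order $d^n$.
\end{abstract}

\maketitle

\section{Introduction}

The holomorphic functions on $\C^n$ of growth order at most $d$ form a space
of dimension $\binom{n+\lfloor d\rfloor}{n}$. Yau asked whether this number is
an upper bound on complete K\"ahler manifolds of nonnegative bisectional
curvature. After earlier estimates of Mok \cite{M}, this was proved by Ni
\cite{N} for maximal volume growth and by Chen, Fu, Yin and Zhu \cite{CFYZ} in
general. Liu \cite{L} showed that nonnegative holomorphic sectional curvature
suffices. For nonnegative Ricci curvature, H.~Wang \cite{W} recently obtained
the bound $C(n)(d+1)^n$.

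This paper concerns the same problem for gradient K\"ahler Ricci solitons,
whose curvature need not have a sign. Such a soliton is a complete K\"ahler
manifold with a function $f$ for which $\Ric+\Hess(f)$ is a constant multiple
of the metric. It is shrinking, steady or expanding according as the constant
is positive, zero or negative. In all cases $f_{\alpha\beta}=0$ in unitary
frames, that is, $\nabla f$ is real holomorphic.

Throughout, $M$ is connected, $n$ is its complex dimension, and $r$ is the
distance to a fixed point. We write $E(d)$ and $P(d)$ for the spaces of
holomorphic functions satisfying
\[
|u|\le c\,e^{dr}\qquad\text{and}\qquad |u|\le c\,(r+1)^d,
\]
respectively, for some constant $c$. Munteanu and Wang \cite{MW} considered
manifolds with a proper function $f$ such that $f_{\alpha\beta}=0$. They proved
that $\dim E(d)<\infty$ if $|\nabla f|$ is bounded and the volume growth is at
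most exponential, and that $\dim P(d)<\infty$ if $|\nabla f|$ grows at most
linearly and the volume growth is polynomial. Our first result drops both
volume hypotheses and gives the optimal order in $d$.

\begin{theorem}\label{holo}
Let $M^n$ be a complete K\"ahler manifold with a proper function $f$ such that
$f_{\alpha\beta}=0$. There is a constant $C$, depending on $M$ and $f$, such
that for all $d>0$,

(a) $\dim E(d)\le C(d+1)^n$ if $|\nabla f|$ is bounded.

(b) $\dim P(d)\le C(d+1)^n$ if $|\nabla f|$ grows at most linearly.
\end{theorem}

The exponent is attained by a product of $n$ cigar solitons in (a) and by
$\C^n$ in (b). As recalled in \cite{MW}, $|\nabla f|$ is bounded on steady
solitons and grows at most linearly on expanding ones. This gives the
following.

\begin{corollary}
On a gradient K\"ahler Ricci soliton with proper potential,
$\dim E(d)=O(d^n)$ in the steady case and $\dim P(d)=O(d^n)$ in the expanding
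case.
\end{corollary}

For shrinking solitons, or shrinkers, it was shown in \cite{MW} that
$\dim P(d)\le C(n,d)$, and it was asked whether $\dim P(d)$ is largest on the
Gaussian soliton $(\C^n,|z|^2/4)$. He and Ou \cite{HO1} confirmed this for
$d=1$. They observed in \cite{HO2} that the proof in \cite{MW} gives a bound
exponential in $d$. For bounded curvature they obtained $C(d+1)^{2n+1}$, with
$C$ depending on the geometry, and under a further asymptotic condition they
obtained the exponent $2n-1$ \cite{HO1,HO2}. Sun and Zhang \cite{SZ} proved that
every shrinker is quasi-projective and fibers over an affine cone. We know of
no earlier sharp comparison for $d>1$.

We first show that the comparison always holds in integrated form.

\begin{theorem}\label{average}
Let $(M^n,g,f)$ be a gradient K\"ahler Ricci shrinker.

(a) For all $d>0$,
\[
\int_0^d\dim P(s)\,ds\le\int_0^d\binom{n+\lfloor s\rfloor}{n}\,ds .
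\]
Equality holds for some $d>1$ if and only if $M$ is Gaussian.

(b) For every positive integer $d$,
\[
\dim P(d)\le\min\Big\{e,\ 1+\frac{d}{n+1}\Big\}\binom{n+d}{n}.
\]
\end{theorem}

The next theorem removes the factor in (b) for all but finitely many integers
$d$ in each dimension.

\begin{theorem}\label{sharp}
Let $(M^n,g,f)$ be a gradient K\"ahler Ricci shrinker. Then
$\dim P(d)\le (d+7n)^n/n!$ for all $d>0$. If $d$ is a positive integer, then
\begin{equation}\label{main}
\dim P(d)\le\binom{n+d}{n},
\end{equation}
with equality only for the Gaussian soliton, in each of the following cases.

(a) $d\ge C_0n^6$, where $C_0$ is an absolute constant.

(b) The differentials of the functions in $P(d)$ span the holomorphic
cotangent space at no point.

(c) $P(1)$ contains a nonconstant function.
\end{theorem}

For real $d$ the question of \cite{MW} has a negative answer. Donnelly
\cite{D} found a similar failure at nonintegral orders for harmonic functions
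under nonnegative Ricci curvature.

\begin{theorem}\label{example}
For each $n\ge3$ there are a gradient K\"ahler Ricci shrinker $M^n$ and a
number $c\in(1,2)$ such that
$\dim P(d)\ge n+2>\binom{n+\lfloor d\rfloor}{n}$ for $c\le d<2$.
\end{theorem}

We expect \eqref{main} to hold for every positive integer $d$. Outside cases
(b) and (c), we have not been able to prove it for $2\le d<C_0n^6$.

The work closest in method is that of Lyu and Zhang \cite{LZ}. They bound
$h^0(-mK)$ sharply on compact Fano manifolds with semistable tangent bundle, by
estimating the sum of the vanishing orders of sections at a general point. Our
inequality \eqref{key} is a noncompact counterpart of their estimate, with a
Wronskian and a weighted Bochner formula in place of slopes. There is an
additional difficulty here. The functions in $P(d)$ have different real
weights, and these may cluster near $d$, so \eqref{key} alone does not give
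\eqref{main}. We therefore apply it to all powers of $P(d)$. This controls the
barycenter of an Okounkov body, and Theorem \ref{sharp} then follows from a
sharp lattice point inequality, Proposition \ref{lattice}.

Finally, it was speculated in \cite{MW} that the hypotheses of their finiteness
theorem make the corresponding rings of functions finitely generated. This is
not the case.

\begin{proposition}\label{ring}
In each of the cases (a) and (b) of Theorem \ref{holo} there is an example,
with $n=3$ and polynomial volume growth, for which the ring $\bigcup_dE(d)$,
respectively $\bigcup_dP(d)$, is not finitely generated.
\end{proposition}

\section{Proof of Theorem \ref{holo}}

In this section $f$ is proper, $f_{\alpha\beta}=0$, and $|\nabla f|$ grows at
most linearly. The fields $X:=2\nabla f$ and $JX$ are complete and commute, so
they generate a holomorphic action $\Phi_\zeta$ of $\C$, in which $\Phi_t$,
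$t\in\R$, is the flow of $X$. The field $JX$ is Killing and preserves the
compact level sets of $f$. Hence the closure of its flow in the isometry group
is a compact torus $T$ acting holomorphically.

A holomorphic function $u$ is \emph{homogeneous of weight} $\lambda\in\R$ if
$Xu=\lambda u$, or equivalently $u\circ\Phi_\zeta=e^{\lambda\zeta}u$. Let
$H(\Lambda)$ be the span of the homogeneous functions with
$|\lambda|\le\Lambda$. The first lemma adapts Siegel's classical use of the
Schwarz lemma; compare \cite{M}.

\begin{lemma}\label{siegel}
Every dense set $U\subset M$ contains points $p_1,\dots,p_m$ with the following
property for all $\Lambda\ge0$. If $u\in H(\Lambda)$ vanishes to order greater
than $\Lambda$ at each $p_j$, then $u=0$. In particular,
$\dim H(\Lambda)\le m\binom{n+\lfloor\Lambda\rfloor}{n}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{siegel}]
Choose $a<b$, neither a critical value of $f$, so that the compact set
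$D=\{a\le f\le b\}$ has nonempty interior. As $X$ is transverse to
$\partial D$, the set $D'=\bigcup_{|t|\le1}\Phi_t(D)$ is a neighborhood of $D$.

For $u\in H(\Lambda)$ and $x\in D$, the function $u(\Phi_\zeta x)$ is entire in
$\zeta$, has exponential type at most $\Lambda$, and is bounded by $\sup_D|u|$
on the imaginary axis. By the Phragm\'en--Lindel\"of theorem,
$\sup_{D'}|u|\le e^\Lambda\sup_D|u|$.

Cover $D$ by finitely many coordinate balls of radius $1/e$, centered at points
$p_j\in U$, whose concentric unit balls lie in $D'$. If $u$ vanishes to order
at least $k>\Lambda$ at each $p_j$, the Schwarz lemma gives
\[
\sup_D|u|\le e^{-k}\sup_{D'}|u|\le e^{\Lambda-k}\sup_D|u|.
\]
Thus $u$ vanishes on $D$, and hence on $M$.
\end{proof}

For shrinkers, the decomposition in the next lemma was obtained in \cite{HO1}
by spectral theory.

\begin{lemma}\label{weights}
Let $b>0$. If $|\nabla f|\le b$, then $E(d)$ is spanned by homogeneous
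functions and lies in $H(2bd)$. If $|\nabla f|\le br+b'$, the same is true of
$P(d)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{weights}]
Let $u$ belong to the space in question. For a character $\chi$ of $T$, put
$u_\chi=\int_T\overline{\chi(\gamma)}\,u\circ\gamma\,d\gamma$. Since $T$ is a
compact group of isometries, $u_\chi$ belongs to the same space. It satisfies
$JXu_\chi=i\lambda u_\chi$ for some real $\lambda$, so it has weight $\lambda$.

We have $r(\Phi_tx)\le r(x)+2b|t|$ in the first case and
$r(\Phi_tx)\le C(x)e^{2b|t|}$ in the second. In either case
\[
e^{\lambda t}|u_\chi(x)|\le C'(x)\,e^{2bd|t|}\qquad\text{for all }t\in\R .
\]
Hence $|\lambda|\le2bd$ unless $u_\chi=0$. By Lemma \ref{siegel} only finitely
many $u_\chi$ are nonzero, and $u$ is their sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holo}]
By Lemma \ref{weights} the space lies in $H(2bd)$, whose dimension is at most
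$C(d+1)^n$ by Lemma \ref{siegel}.
\end{proof}

\section{Shrinking solitons}

We normalize a shrinker so that $\Ric+\Hess(f)=\frac12g$ and
\[
S+|\nabla f|^2=f,\qquad S+\Delta f=n,
\]
where $S$ is the scalar curvature. We use three known facts. First, $S\ge0$
\cite{C}. Second, if $S$ vanishes at a point, then $M$ is Gaussian \cite{PRS}.
Third, $f$ is proper and $\int_Me^{-f}<\infty$ \cite{CZ}. Let $\mu$ be the
probability measure proportional to $e^{-f}dv$, and let
$\Delta_f=\Delta-\nabla_{\nabla f}$. Then $\Delta_ff=n-f$.

Since $|\nabla f|^2\le f$, we have $|\nabla f|\le r/2+b'$, so Lemma
\ref{weights} gives $P(d)\subset H(d)$. All weights are nonnegative, because
$\Phi_t(x)$ stays in a compact set as $t\to-\infty$.

Fix a minimum point $p$ of $f$. The linear part of $X$ at $p$ is $2\Hess(f)$.
Its eigenvalues on $T_p^{1,0}M$ satisfy
\begin{equation}\label{fixed}
w_1,\dots,w_n\ge0,\qquad w_1+\dots+w_n=\Delta f(p)=n-S(p).
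\end{equation}

By a \emph{$q$-tensor} we mean a holomorphic section $W$ of the $q$-th tensor
power of the holomorphic cotangent bundle. It has weight $\lambda$ if
$\mathcal L_XW=\lambda W$. The following lemma is a weighted version of the
Bochner argument for holomorphic tensors; compare \cite{KW}.

\begin{lemma}\label{bochner}
Let $W\ne0$ be a $q$-tensor of weight $\lambda$ such that
$\log(1+|W|^2)\in L^1(\mu)$.

(a) We have $\lambda\ge q$, and $W$ is parallel if $\lambda=q$.

(b) If $q=na$ and $W$ is a section of the pluricanonical bundle $K_M^a$, then
$a\,S(p)\le C(\lambda-q)$, where $C$ depends only on the soliton.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{bochner}]
Let endomorphisms act on tensors as derivations. Since $W$ is holomorphic,
$\Delta W=\Ric\cdot W$. Also,
$\mathcal L_{\nabla f}W=\nabla_{\nabla f}W+\Hess(f)\cdot W$. The soliton
equation therefore gives
\[
\Delta_fW=\tfrac12(q-\lambda)W .
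\]
Holomorphicity also gives $|\nabla|W|^2|^2\le2|W|^2|\nabla W|^2$. Thus
$v_\varepsilon=\log(\varepsilon+|W|^2)$ satisfies
\[
\Delta_fv_\varepsilon=\frac{(q-\lambda)|W|^2}{\varepsilon+|W|^2}+Q_\varepsilon,
\qquad
Q_\varepsilon\ge\frac{2\varepsilon|\nabla W|^2}{(\varepsilon+|W|^2)^2}.
\]
Let $\chi_R=\chi(f/R)$, where $\chi$ is smooth and nonincreasing, equal to $1$
on $[0,1]$ and to $0$ on $[2,\infty)$. From $\Delta_ff=n-f$ and
$|\nabla f|^2\le f$ we see that $\Delta_f\chi_R$ is bounded uniformly in
$R\ge1$. It is supported in $\{f\ge R\}$, and $v_\varepsilon\in L^1(\mu)$. Hence
$\int\chi_R\Delta_fv_\varepsilon\,d\mu=\int v_\varepsilon\Delta_f\chi_R\,d\mu\to0$,
and
\begin{equation}\label{mass}
\int_MQ_\varepsilon\,d\mu
=(\lambda-q)\int_M\frac{|W|^2}{\varepsilon+|W|^2}\,d\mu .
\end{equation}
This proves (a).

In case (b), the Poincar\'e--Lelong formula shows that $Q_\varepsilon$
converges weakly, as $\varepsilon\to0$, to a fixed positive multiple of the
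area measure of the zero divisor of $W$. By Lelong's inequality, the area of
this divisor in a fixed coordinate ball about $p$ is at least a constant times
$m:=\operatorname{ord}_pW$. So \eqref{mass} gives $m\le C(\lambda-q)$.

The lowest Taylor term of $W$ at $p$ is an eigenvector for the linear part of
$X$. Hence $\lambda=a\sum w_i+\sum\beta_iw_i$ for a multi-index $\beta$ with
$|\beta|=m$. By \eqref{fixed}, $q\le\lambda\le q-aS(p)+nm$. Therefore
$aS(p)\le nm$, and (b) follows.
\end{proof}

Now let $V$ be a space of holomorphic functions with a homogeneous basis
$u_1,\dots,u_N$ of weights $\lambda_1,\dots,\lambda_N$. At a point $x$, filter
$V$ by the order of vanishing, and list each integer $k$ as many times as the
dimension of the $k$-th graded piece. Outside a proper analytic subset all jet
maps of $V$ have maximal rank, so this list is a fixed sequence
$k_1\le\dots\le k_N$. We call such points generic.

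\begin{lemma}\label{wronskian}
Let $q=\sum k_i$. There is a $q$-tensor $W\neq0$ of weight $\sum\lambda_i$ with
$\log(1+|W|^2)\in L^1(\mu)$. Consequently,
\begin{equation}\label{key}
\sum_{i=1}^Nk_i\le\sum_{i=1}^N\lambda_i .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{wronskian}]
In local holomorphic coordinates, let $D^ku$ be the symmetric tensor of $k$-th
partial derivatives of $u$, and set
\begin{equation}\label{defW}
W=\sum_{\pi\in\mathfrak S_N}\operatorname{sgn}(\pi)\,
D^{k_1}u_{\pi(1)}\otimes\dots\otimes D^{k_N}u_{\pi(N)}.
\end{equation}
A change of basis multiplies $W$ by its determinant. At a generic point $x$,
take a basis adapted to the filtration, so that $\operatorname{ord}_xu_i=k_i$.
Only the permutations with $k_{\pi(i)}=k_i$ for all $i$ then contribute. So
$W(x)$ is the tensor product, over $k$, of the exterior products of the leading
terms of order $k$. This is nonzero and independent of the coordinates. Since
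generic points are dense, $W$ is a global holomorphic tensor. By naturality,
$\Phi_t^*W=e^{t\sum\lambda_i}W$.

It remains to prove integrability. Suppose that $F\ge0$ is smooth and
$\langle\nabla f,\nabla F\rangle\le\lambda F$ with $\lambda\ge0$. As in
\cite{MW}, the divergence theorem for $Fe^{-f}\nabla f$ gives
$\int_{\{f\le t\}}(f-n-\lambda)F\,d\mu\le0$ for regular values $t$. Hence
\[
\int_MF\,d\mu\le(n+\lambda+1)\int_{\{f\le n+\lambda+1\}}F\,d\mu .
\]
Let $u\ne0$ be homogeneous of weight $\lambda$. Taking $F=|u|^2$, we get
$u\in L^2(\mu)$. Since $\Delta_fu=-\frac\lambda2u$, the usual cutoff argument
gives $|du|\in L^2(\mu)$. Next, $F=\log(1+(\varepsilon+|u|^2)^{-1})$ satisfies
$\langle\nabla f,\nabla F\rangle\le0$. Letting $\varepsilon\to0$ and using the
local integrability of $\log|u|$, we get $\log(1+|u|^{-2})\in L^1(\mu)$.

Let $A$ be the algebra generated by $V$, and $\mathbb F$ its field of
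fractions. Let $\kappa$ be the maximal rank of $du_1,\dots,du_N$, and reorder
so that $du_1\wedge\dots\wedge du_\kappa\not\equiv0$. On the dense open set
where this form is nonzero, the elements of $A$ are locally functions of
$u_1,\dots,u_\kappa$. Lemma \ref{siegel} then gives
$\dim(A\cap H(\Lambda))=O(\Lambda^\kappa)$. So $\mathbb F$ has transcendence
degree $\kappa$ and is algebraic over $\C(u_1,\dots,u_\kappa)$. By implicit
differentiation, the derivations $\partial/\partial u_j$, $j\le\kappa$,
preserve $\mathbb F$.

Compute \eqref{defW} in coordinates extending $u_1,\dots,u_\kappa$, and clear
denominators. We obtain
\[
hW=\sum_IP_I\,du_{i_1}\otimes\dots\otimes du_{i_q},
\qquad h,P_I\in A,\quad h\ne0 .
\]
After separating weights, we may take $h$ homogeneous. Now
\[
\log(1+|W|^2)\le\log(1+|hW|^2)+\log(1+|h|^{-2}),
\]
and both terms are integrable by the estimates above. Lemma \ref{bochner} gives
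\eqref{key}.
\end{proof}

Applying \eqref{key} to the span of $1$ and $u$, we see that a nonconstant
homogeneous function $u$ has weight at least $1$. Below,
$\N=\{0,1,2,\dots\}$ and $|\alpha|$ is the sum of the coordinates of $\alpha$.

\begin{lemma}\label{riesz}
If $du_1,\dots,du_N$ have rank at most $\kappa$ everywhere, then for all $t>0$,
\begin{equation}\label{rieszineq}
\sum_{i=1}^N(t-\lambda_i)_+\le\sum_{\alpha\in\N^\kappa}(t-|\alpha|)_+ .
\end{equation}
For integers $t$, the right side equals $\binom{\kappa+t}{\kappa+1}$. If
equality holds with $\kappa=n$ and $t>1$, then $M$ is Gaussian.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{riesz}]
We may discard the $u_i$ with $\lambda_i\ge t$. Near a general point the
elements of $V$ depend on at most $\kappa$ coordinates. So an integer $k$
occurs among the $k_i$ at most $\#\{\alpha\in\N^\kappa:|\alpha|=k\}$ times. By
\eqref{key},
\[
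\sum_i(t-\lambda_i)\le\sum_i(t-k_i)\le\sum_{\alpha\in\N^\kappa}(t-|\alpha|)_+ .
\]
For integers $t$ the last sum is
$\sum_{j=0}^{t-1}\binom{\kappa+j}{\kappa}=\binom{\kappa+t}{\kappa+1}$.

Suppose that equality holds with $\kappa=n$ and $t>1$. Then the value $1$
occurs $n$ times among the $k_i$, and $W$ is parallel by Lemma \ref{bochner}.
In particular $W(p)\ne0$. By \eqref{defW}, some $n$ of the $du_i$ are linearly
independent at $p$. They are eigenvectors for the linear part of $X$, with
eigenvalues $\lambda_i\ge1$. Now \eqref{fixed} forces $S(p)=0$, so $M$ is
Gaussian.
\end{proof}

We can now prove Theorem \ref{average}, which we recall.

\begin{restated}
On a gradient K\"ahler Ricci shrinker,
$\int_0^d\dim P(s)\,ds\le\int_0^d\binom{n+\lfloor s\rfloor}{n}ds$, with
equality for some $d>1$ exactly in the Gaussian case. For positive integers
$d$, $\dim P(d)\le\min\{e,1+\frac d{n+1}\}\binom{n+d}{n}$.
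\end{restated}

\begin{proof}[Proof of Theorem \ref{average}]
Take $V=H(d)$. Since $P(s)\subset H(s)$,
\[
\int_0^d\dim P(s)\,ds\le\int_0^d\dim H(s)\,ds=\sum_i(d-\lambda_i).
\]
Part (a) follows from Lemma \ref{riesz} with $\kappa=n$ and $t=d$.

For (b), take $t=d+k$ with $k$ a positive integer. We get
$kN\le\binom{n+d+k}{n+1}$, that is,
\[
\frac{N}{\binom{n+d}{n}}\le\frac{n+d+k}{(n+1)k}
\prod_{j=1}^{k-1}\Big(1+\frac n{d+j}\Big).
\]
For $k=1$ the right side is $1+\frac d{n+1}$. For $x=d/n$ and
$k=\lceil x\rceil$, it is at most $(1+x)^k/(kx^{k-1})$. This expression
increases with $x$ on $(k-1,k]$, so it is at most $(1+1/k)^k<e$.
\end{proof}

\section{The sharp estimate}

In this section $V=P(d)$ and $N=\dim V$. Let $V^k$ be the span of the products
of $k$ elements of $V$, and put $N_k=\dim V^k$, with $N_0=1$. Let $\ell_k$ be
the sum of the weights of a homogeneous basis of $V^k$. The spaces $V^j$
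increase with $j$, and $V^j\subset H(jd)$. Therefore
\begin{equation}\label{trace}
\ell_k\le\sum_{j=1}^kjd\,(N_j-N_{j-1})=d\Big(kN_k-\sum_{j=0}^{k-1}N_j\Big).
\end{equation}

A subset of $\R_+^n$, or of $\N^n$, is \emph{down-closed} if it is stable under
decreasing any coordinate within $\R_+^n$, or $\N^n$. Put
\[
\Sigma=\{x\in\R^n_+:|x|=1\},\qquad\Sigma(t)=\{x\in\R_+^n:|x|\le t\},
\]
where $|x|=\sum x_i$. We call a compact, convex, down-closed set
$\Omega\subset\R_+^n$ \emph{admissible} if it contains the point
$\frac d{7n}(1,\dots,1)$ and
\begin{equation}\label{bary}
\int_\Omega|x|\,dx\le\frac{nd}{n+1}\vol\Omega .
\end{equation}
Among sets of given volume in $\R^n_+$, the mean of $|x|$ is least on a simplex
$\Sigma(t)$. So \eqref{bary} implies $\vol\Omega\le d^n/n!$. Moreover,
$\Omega+[0,1]^n\subset(1+7n/d)\Omega$ for admissible $\Omega$, and hence
\begin{equation}\label{rough}
\#(\Omega\cap\N^n)\le\Big(1+\frac{7n}d\Big)^n\vol\Omega\le\frac{(d+7n)^n}{n!}.
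\end{equation}

Order $\N^n$ first by degree and then lexicographically. Fix a coordinate
chart. By Baire's theorem it contains a point $x_0$ at which, for all $k$ and
$\alpha$, the derivatives $\partial^\beta$ with $\beta\le\alpha$ have maximal
rank as functionals on $V^k$. Let $Z_k\subset\N^n$ be the set of exponents of
the lowest Taylor terms at $x_0$ of the nonzero elements of $V^k$. Then
\begin{equation}\label{Zk}
\#Z_k=N_k,\qquad Z_k+Z_l\subset Z_{k+l},\qquad
\sum_{\alpha\in Z_k}|\alpha|\le\ell_k,
\end{equation}
where the last assertion is \eqref{key}.

Each $Z_k$ is down-closed. Indeed, $\alpha\notin Z_k$ exactly when
$\partial^\alpha$ agrees on $V^k$ with a combination of earlier derivatives
with meromorphic coefficients. Differentiating such a relation shows that
$\alpha+e_i\notin Z_k$.

\begin{lemma}\label{body}
Either $N\le\frac{e^2}8(d+4n)^n/n!$, or the closure $\Omega$ of
$\bigcup_kZ_k/k$ is admissible.
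\end{lemma}

\begin{proof}[Proof of Lemma \ref{body}]
Let $(a_1,\dots,a_n)$ be the barycenter of $Z_1$. By \eqref{Zk},
$\sum a_i\le d$.

Suppose first that $a_i\le d/(7n)$ for some $i$. The set $Z_1+[0,1)^n$ has
volume $N$, and the mean of $|x|+7x_i$ over it is at most
\[
d+\frac dn+\frac{n+7}2\le\Big(1+\frac1n\Big)(d+4n).
\]
Among sets of volume $N$ in $\R^n_+$, this mean is least on the simplex
$\{|x|+7x_i\le t\}$ with $t^n=8\,n!\,N$, where it equals $nt/(n+1)$. Thus
$t\le(1+1/n)^2(d+4n)$, which gives the first alternative.

Now suppose that $a_i>d/(7n)$ for all $i$. Then $0,e_1,\dots,e_n\in Z_1$. The
set $\Omega$ is convex and down-closed, and it contains $(a_1,\dots,a_n)$. So
it contains $\frac d{7n}(1,\dots,1)$. If $\alpha\in Z_k$, then $Z_{2k}$
contains all $je_i+\beta$ with $0\le j\le\alpha_i$, $\beta_i=0$ and
$|\beta|\le k$. Since $N_{2k}=O(k^n)$ by Lemma \ref{siegel}, we get
$\alpha_i=O(k)$. Hence $\Omega$ is compact.

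We use the following form of Okounkov's semigroup theorem
\cite[Proposition 2.1]{LM}. If $Z_k+Z_l\subset Z_{k+l}$, if
$0,e_1,\dots,e_n\in Z_1$, and if $\Omega$ is bounded, then
$\#Z_k/k^n\to\vol\Omega$. In particular, $Z_k$ contains all but $o(k^n)$ of the
lattice points of $k\Omega$. By \eqref{trace} and \eqref{Zk},
\[
\int_\Omega|x|\,dx=\lim_{k\to\infty}k^{-n-1}\sum_{\alpha\in Z_k}|\alpha|
\le d\Big(1-\frac1{n+1}\Big)\vol\Omega .
\]
This is \eqref{bary}.
\end{proof}

The next statement belongs entirely to convex geometry.

\begin{proposition}\label{lattice}
There is an absolute constant $C_0$ with the following property. If
$d\ge C_0n^6$ is an integer and $\Omega$ is an admissible set with
$\#(\Omega\cap\N^n)\ge\binom{n+d}{n}$, then $\Omega=\Sigma(d)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{lattice}]
The case $n=1$ is clear, so let $n\ge2$. We write $C$ for absolute constants,
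and take $C_0$ as large as needed. In particular $e_1,\dots,e_n\in\Omega$.

\smallskip
\emph{Step 1: the radial function.}
Let $\theta$ be a uniformly distributed point of $\Sigma$, and put
\[
\rho=\rho(\theta)=\max\{t:t\theta\in\Omega\}\ge1,\qquad\sigma=\rho/d .
\]
The function $1/\rho$ is continuous and convex on $\Sigma$. In polar
coordinates, $\vol\Omega=\E\rho^n/n!$, and \eqref{bary} says that
$\E\sigma^{n+1}\le\E\sigma^n$. Let
\[
\Gamma(s)=ns^{n+1}-(n+1)s^n+1,\qquad\delta=\E\,\Gamma(\sigma).
\]
From $\Gamma(1)=0$ and $\Gamma'(s)=n(n+1)s^{n-1}(s-1)$ we get
\begin{equation}\label{Gamma}
\Gamma(\sigma)\ge\tfrac16\,m^2,\qquad\text{where }m=\min\{1,\,n|\sigma-1|\}.
\end{equation}
Since $\binom{n+d}{n}\ge d^n/n!$, inequality \eqref{rough} gives
$\E\sigma^n\ge(1+7n/d)^{-n}$. Hence
\begin{equation}\label{delta}
\delta\le1-\E\sigma^n\le7n^2/d .
\end{equation}

Write $\max\rho=d+h$. If $h<1$, every lattice point of $\Omega$ lies in
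$\Sigma(d)$. The hypothesis then forces $\Omega\supset\Sigma(d)$, so
$\sigma\ge1$, and \eqref{bary} gives $\sigma\equiv1$. We therefore assume
$h\ge1$ and seek a contradiction.

The convex function $\psi=d/\rho-1$ has minimum $-\eta$, where $\eta=h/(d+h)$,
at some point $\theta_0$. Put $y=\eta/(2n)$. By convexity, the map
$\theta\mapsto(1-\frac1n)\theta+\frac1n\theta_0$ sends $\{\psi<y\}$ into
$\{\psi\le-y\}$. Its Jacobian is $(1-\frac1n)^{n-1}\ge1/e$, so
$\PP(|\psi|\ge y)\ge1/e$. On this event $m\ge\eta/4$, and \eqref{Gamma} gives
$\eta^2\le C\delta$. By \eqref{delta} we may assume $\eta\le1/(2n)$. Thus
\begin{equation}\label{height}
1\le h\le d/n,\qquad h^2\le C\delta d^2 .
\end{equation}

\smallskip
\emph{Step 2: a discrete radial function.}
Given $\theta$, let $\xi_1,\xi_2,\dots$ be independent random vectors, each
equal to $e_i$ with probability $\theta_i$. Put $x_j=\xi_1+\dots+\xi_j$; this
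is P\'olya's urn. By Dirichlet's integral, $x_j$ is uniformly distributed on
$\{\alpha\in\N^n:|\alpha|=j\}$. Let
\[
\tau=\max\{j:x_j\in\Omega\}\in[1,d+h].
\]
Since $\Omega$ is down-closed, $\tau\ge j$ exactly when $x_j\in\Omega$.
Therefore
\[
\#(\Omega\cap\N^n)=\sum_{j\ge0}\binom{n-1+j}{n-1}\PP(\tau\ge j)
=\E\binom{n+\tau}{n}.
\]
The polynomial $\binom{n+t}{n}$ has degree $n$ and positive coefficients. So
the hypothesis and H\"older's inequality imply $\E\tau^n\ge d^n$. Define
\[
G(t)=\PP(\tau\ge t)-\PP(\rho\ge t),
\]
which vanishes outside $[1,d+h]$. By \eqref{delta},
\begin{equation}\label{upper}
n\int G(t)\,t^{n-1}dt=\E\tau^n-\E\rho^n\ge\delta d^n .
\end{equation}

The event $\{\tau=j\}$ is symmetric in $\xi_1,\dots,\xi_j$, so
\[
\E[x_\tau/\tau\mid\theta]
=\sum_{j\ge1}\E[\xi_1\mathbf 1_{\{\tau=j\}}\mid\theta]=\theta .
\]
Since $1/\rho$ is convex and $\rho(x_\tau/\tau)\ge\tau$, Jensen's inequality
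gives $1/\rho(\theta)\le\E[1/\tau\mid\theta]$. Hence
\begin{equation}\label{jensen}
\int G(t)\,t^{-2}dt=\E\frac1\rho-\E\frac1\tau\le0 .
\end{equation}

\smallskip
\emph{Step 3: three estimates on the distribution functions.}
We claim that
\begin{align}
G(t)&\le Cn^2/d&&\text{for }t\ge d/2,\label{e1}\\
-G(t)&\le\PP(t\le\rho<t+n)&&\text{for }t>0,\label{e2}\\
\PP(\rho<t)&\le\PP(\rho<3t)^3&&\text{for }t>0.\label{e3}
\end{align}

For \eqref{e1}, let $j=\lceil t\rceil$ and $k=n-1$. Let $A\subset B$ be the
projections of $\Omega\cap j\Sigma$ and $j\Sigma$ to the first $k$ coordinates,
and let $Q=[0,1]^k$. If $A$ is empty, then $G(t)\le0$. Otherwise, since $A$ is
convex, $\vol(A+Q)-\vol A$ is the sum of the volumes of the proper coordinate
projections of $A$, and likewise for $B$. Hence
\begin{align*}
\#(A\cap\N^k)\le\vol(A+Q)&\le\vol A+\vol(B+Q)-\vol B\\
&\le\vol A+\big((1+k/j)^k-1\big)\vol B .
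\end{align*}
Also $\#(B\cap\N^k)\ge\vol B$. Dividing, we get
$\PP(\tau\ge j)\le\PP(\rho\ge j)+Cn^2/d$, which gives \eqref{e1}.

For \eqref{e2}, obtain $\alpha\in\N^n$ by rounding down each coordinate of
$(t+n)\theta$. Then $|\alpha|>t$. Conditionally on $|\alpha|=j$, the point
$\alpha$ is uniform among the lattice points of degree $j$, because the
corresponding unit cubes meet $(t+n)\Sigma$ in translates of one set. Since
$\rho\ge t+n$ implies $\alpha\in\Omega$,
\[
\PP(\rho\ge t+n)\le\sum_{j>t}\PP(|\alpha|=j)\,\PP(\tau\ge j)\le\PP(\tau\ge t).
\]
This is \eqref{e2}.

Finally, as $\Omega$ is down-closed,
$\frac13\{\rho<t\}+\frac23\Sigma\subset\{\rho<3t\}$. So \eqref{e3} follows from
the multiplicative Brunn--Minkowski inequality.

\smallskip
\emph{Step 4: conclusion.}
Let $L=2000$ and $t_0=d-Ln\ge d/2$. By \eqref{upper} and \eqref{jensen},
\begin{equation}\label{split}
\delta d^n\le n\int_1^{d+h}G(t)\,\frac{t^{n+1}-t_0^{n+1}}{t^2}\,dt
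=I_1+I_2+I_3,
\end{equation}
where the three terms come from $[1,d/8]$, $[d/8,t_0]$ and $[t_0,d+h]$.

For $t\le d/8$, \eqref{e2}, \eqref{e3} and \eqref{Gamma} give
\[
-G(t)\le\PP(\rho<d/6)\le\PP(\rho<d/2)^3\le(6\delta)^3 .
\]
Using \eqref{delta}, we obtain
\[
I_1\le n\,d^{n+1}(6\delta)^3\le C\,\frac{n^5}d\,\delta d^n .
\]

To estimate $I_2$ we use \eqref{e2} and Fubini's theorem. For fixed $\rho$, the
relevant $t$ lie in $(\rho-n,\rho]\cap[d/8,t_0]$. For such $t$ we have
$t_0-t\le d-\rho$, and so $t_0^{n+1}-t^{n+1}\le2d^{n+1}m$. If such a $t$
exists, then $\rho<d-(L-1)n$, so $m\ge(L-1)n^2/d$. Therefore
\[
I_2\le128\,\frac{n^2}d\,d^n\,\E\big[m\,\mathbf 1_{\{\rho<t_0+n\}}\big]
\le\frac{128}{L-1}\,d^n\,\E m^2\le\frac12\,\delta d^n .
\]

For $t_0\le t\le d+h$ we have $t\le(1+1/n)d$, and hence
$(t^{n+1}-t_0^{n+1})/t^2\le Cnd^{n-2}(t-t_0)$. By \eqref{e1} and
\eqref{height},
\[
I_3\le Cn^4d^{n-3}(h+Ln)^2\le Cn^6h^2d^{n-3}\le C\,\frac{n^6}d\,\delta d^n .
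\]

By \eqref{height}, $\delta>0$. So \eqref{split} yields
$1\le\frac12+Cn^6/d$, which is false when $C_0$ is large.
\end{proof}

We turn to Theorem \ref{sharp}, which we recall.

\begin{restated}
On a gradient K\"ahler Ricci shrinker, $\dim P(d)\le(d+7n)^n/n!$. Let $d$ be a
positive integer. If (a) $d\ge C_0n^6$, or (b) the differentials of $P(d)$ have
rank less than $n$ everywhere, or (c) $P(1)\neq\C$, then
$\dim P(d)\le\binom{n+d}{n}$, with equality only in the Gaussian case.
\end{restated}

\begin{proof}[Proof of Theorem \ref{sharp}]
The first assertion follows from Lemma \ref{body} and \eqref{rough}, since
$e^2<8$ and $Z_1\subset\Omega$.

(a) Suppose that $N\ge\binom{n+d}{n}$. For large $C_0$ we have
$\frac{e^2}8(d+4n)^n<d^n$, so the first alternative of Lemma \ref{body} is
impossible. By Proposition \ref{lattice}, $\Omega=\Sigma(d)$. Hence
$N=\binom{n+d}{n}$, and it remains to prove that $M$ is Gaussian.

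We have $Z_1=\Sigma(d)\cap\N^n$. By \eqref{Zk} and the definition of $\Omega$,
it follows that $Z_k=\Sigma(kd)\cap\N^n$ for all $k$. Let $W_k$ be the tensor
\eqref{defW} of $V^k$. It is a $q_k$-tensor of weight $\ell_k$, with
\[
q_k=\frac{nkd}{n+1}\,N_k,\qquad N_k=\binom{n+kd}{n}.
\]
At a generic point, $W_k$ lies in the tensor product of the determinant lines
of $\operatorname{Sym}^jT^*M$, $j\le kd$. This product is naturally isomorphic
to $K_M^{q_k/n}$, so $W_k$ is a pluricanonical section. By \eqref{trace},
$\ell_k-q_k=O(k^n)$, whereas $q_k$ has order $k^{n+1}$. Lemma \ref{bochner}(b)
gives $S(p)=O(1/k)$. Thus $S(p)=0$, and $M$ is Gaussian.

(b) Apply Lemma \ref{riesz} with $\kappa=n-1$ and $t=d+1$. The constant
function contributes $d+1$ to the left side of \eqref{rieszineq}, and every
other basis element contributes at least $1$. Hence $N+d\le\binom{n+d}{n}$.

(c) By \cite[Theorem 1.1(c)]{HO1}, a nonconstant function in $P(1)$ splits the
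soliton as $M'\times\C$ with a Gaussian second factor. If $n=1$ we are done.
Otherwise, let $\lambda_i'$ be the weights of a homogeneous basis of $H(d)$ on
$M'$. Expanding in powers of the coordinate on $\C$, and applying Lemma
\ref{riesz} on $M'$, we obtain
\[
N\le\sum_i\big(\lfloor d-\lambda_i'\rfloor+1\big)
\le\sum_i(d+1-\lambda_i')\le\binom{n+d}{n}.
\]
In the case of equality, the same lemma shows that $M'$ is Gaussian.
\end{proof}

\section{Examples}

The solitons used for Theorem \ref{example} are known. They are instances of
the construction of Feldman, Ilmanen and Knopf \cite{FIK} over a
K\"ahler--Einstein base; see \cite{Y}. We repeat the construction in order to
compute the growth of their holomorphic functions.

\begin{proof}[Proof of Theorem \ref{example}]
Let $m=n-1\ge2$, and let $Q=\{\sum z_i^2=0\}\subset\C P^n$. The restriction
$\omega_0$ of the Fubini--Study form $i\partial\bar\partial\log|z|^2$ to $Q$
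satisfies $\Ric(\omega_0)=m\omega_0$. Let $M$ be the total space of
$\mathcal O(-1)$ over $Q$. The coordinates $z_0,\dots,z_n$ are holomorphic
functions on $M$.

Put $t=\log|z|^2$ and $\omega=i\partial\bar\partial F(t)$. Write $x=F'(t)$ and
$\varphi(x)=F''(t)$. Then $x$ is a moment map for the circle action, and
\[
\omega=x\,\omega_0+\varphi\,i\partial t\wedge\bar\partial t,\qquad
\Ric(\omega)=m\omega_0-i\partial\bar\partial\log(x^m\varphi).
\]
So the shrinker equation $\Ric(\omega)+i\partial\bar\partial(cx)=\omega$ holds
if $\varphi'+(m/x-c)\varphi=m-x$. We take the solution
\[
\varphi(x)=x^{-m}e^{cx}\int_x^\infty(y-m)\,y^me^{-cy}\,dy .
\]
Choose $c>0$ so that the probability density proportional to $y^me^{-cy}$ on
$[m-1,\infty)$ has mean $\E y=m$. This is possible because the mean passes from
$\infty$ to $m-1$ as $c$ passes from $0$ to $\infty$.

Then $\varphi(m-1)=0$, $\varphi'(m-1)=1$, and $\varphi>0$ on $(m-1,\infty)$.
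Hence $\omega$ extends to a K\"ahler metric across the zero section, where
$x=m-1>0$. At infinity $\varphi=x/c+O(1)$. So the metric is complete, $r$ is
comparable to $\sqrt x$, and $t=c\log x+O(1)$. Thus $|z|$ is comparable to
$r^c$ at infinity, and $1,z_0,\dots,z_n$ are $n+2$ independent elements of
$P(c)$.

Integrating the derivative of $(y-m+1)y^me^{-cy}$ over $[m-1,\infty)$, we find
\[
c=1+m\,\E\Big[1-\frac{m-1}y\Big]>1 .
\]
Jensen's inequality gives $\E[1/y]>1/m$. Therefore $c<2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ring}]
Let $B$ be an elliptic curve with a K\"ahler form $\omega_B$. Let $L_1$ be a
line bundle of degree one with a positively curved metric, and let $L_2$ be a
flat unitary line bundle of infinite order. Let $\pi:M\to B$ be the total space
of $L_1^{-1}\oplus L_2^{-1}$, and let $t$ be the logarithm of the squared norm.
The function $t$ is plurisubharmonic. Set
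\[
\omega=\pi^*\omega_B+i\partial\bar\partial F(t),\qquad f=F'(t),
\]
with $F=\log^2(2+e^t)$ in case (a) and $F=e^t$ in case (b).

The form $i\partial\bar\partial F$ is smooth, nonnegative, and positive on the
fibers, so $\omega$ is K\"ahler. The function $f$ is a proper moment map for
the scalar circle action. Hence $f_{\alpha\beta}=0$, and $|\nabla f|^2$ is a
constant multiple of $F''(t)$. At infinity, $r$ is comparable to $t$ in case
(a) and to $e^{t/2}$ in case (b). So $M$ is complete and $|\nabla f|$ satisfies
the required bound. By the Duistermaat--Heckman theorem, the volume of
$\{f\le R\}$ is a polynomial in $R>0$. Thus the volume growth is polynomial.

By Lemma \ref{weights}, every element of the ring in question is polynomial on
the fibers. Conversely, every such holomorphic function has the required
growth. The ring is therefore
\[
\bigoplus_{i,j\ge0}H^0(B,L_1^i\otimes L_2^j).
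\]
The summand of bidegree $(i,j)$ is nonzero exactly when $i\ge1$ or $i=j=0$.
Hence no nonzero element of bidegree $(1,j)$ is a sum of products of
nonconstant bihomogeneous elements. A new generator is needed for every $j$.
\end{proof}

\end{document}
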